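\documentclass[11pt]{article}

\usepackage{latexsym,geometry}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\uper{u_{\rm per}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\begin{document}

\title{A Short Proof of Asymptotic Periodicity for\\ Globally Coupled Degrade-and-Fire Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Blumenthal and Fernandez that finite populations of globally coupled degrade-and-fire oscillators are asymptotically periodic. We compare the firing times of a trajectory with an explicit periodic schedule. Each delay with respect to the schedule is a weighted average of the preceding ones, and as a result the range of the delays shrinks by a fixed factor in every cycle of firings. The argument covers all parameters and all cluster sizes at once. It uses no matrices and no external result, and it provides an explicit rate of convergence.
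\end{abstract}

\section{Introduction}
Whether a population of interacting oscillators settles into a regular rhythm, whatever its initial state, is known in few models. Pulse-coupled systems supply some of the best understood cases, because their evolution reduces to a sequence of firings. Examples are the synchronization theorem of Mirollo and Strogatz \cite{MS90} and the contraction property of firing maps discussed in \cite{MS12}.

Degrade-and-fire oscillators form a pulse-coupled system with inhibitory interaction, which Fernandez and Tsimring \cite{FT11,FT14} introduced after experiments on synthetic gene circuits \cite{DMTH10}. In a finite population, the oscillators gather into clusters. Once clustering is over, the trajectory approaches a periodic regime that depends only on the cluster sizes and on the parameters.

The first complete proof of this convergence is due to Blumenthal and Fernandez \cite[Theorem 5.3]{BF17}. They decompose the return map into affine pieces, conjugate the linear parts of the firing maps to companion matrices, and bound a joint spectral radius by combining theorems of Berger and Wang \cite{BW92} and of Key and Volkmer \cite{KV14}. A second approach, designed for networks, appears in \cite{BF16} and is refined in \cite{F18}. There the return map is conjugated by the graph Laplacian, its pieces become products of stochastic matrices, and a study of paths in the graph shows that some power of these products is scrambling. The convergence theorems in these two papers assume a doubly stochastic coupling matrix, which for global coupling means clusters of equal sizes.

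Here we leave the return map aside and follow the firing times. They obey one scalar equation, which has an explicit periodic solution. The difference between two solutions is, at each step, an average of its previous values, and all the averages in a cycle draw on one common term. Convergence follows in a few lines, for arbitrary cluster sizes and without separating the firings that occur at level zero from the others. One of the two limits in \cite[Theorem 5.3]{BF17} needs a small correction, since it fails at times very close to the firings; we prove it at all other times and show that the exception is unavoidable.

That averaging with a common positive weight shrinks the range of a family of numbers is the classical argument of Markov and Doeblin, see \cite{S81}. In this model, the stochastic structure was first noticed in \cite{BF16}; for equal cluster sizes, our averaging steps are essentially the transposes of the matrices used there. The formulas for the period and the periodic profile come from \cite[Proposition 5.1]{BF17}, and we verify them directly. Our contribution is the observation that the firing times exhibit the averaging with no change of variables, and that a single cycle contracts.

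Section \ref{S-DEF} recalls the model and section \ref{S-BASIC} derives the equation of the firing times. Section \ref{S-ASYMP} presents its periodic solution and then the convergence theorem. We close with a remark on infinite populations.

\section{Definitions}\label{S-DEF}
Fix a {\bf threshold} $\eta\in(0,1)$ and a {\bf coupling parameter} $\epsilon\in(0,1/\eta)$, and put $\mu=\epsilon\eta\in(0,1)$. At time $t\geq0$, each cell $x\in(0,1]$ has a {\bf level} $u(x,t)\in[0,1]$ and a {\bf repressor level}
\[
Mu(x,t)=(1-\mu)u(x,t)+\mu\int_0^1u(y,t)dy.
\]
Writing $t\pm0$ for one-sided limits, the evolution is
\begin{equation}
\begin{array}{ll}
\partial_tu(x,t)=-\text{Sgn}(u(x,t))&\text{if }Mu(x,t)>\eta,\\[2pt]
u(x,t)=u(x,t-0)\ \text{ and }\ u(x,t+0)=1\quad&\text{if }Mu(x,t)\leq\eta,
\end{array}
\label{DYN}
\end{equation}
where $\text{Sgn}(0)=0$. Thus a level decays at unit speed, and rests at $0$ if it gets there, until a {\bf firing} resets it to $1$. The time of the $n$th firing of cell $x$ is denoted by $T_nu(x)$.

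The initial condition $u=u(\cdot,0)$ is a {\bf finite step profile}. This means that $(0,1]$ is divided into $N\geq2$ consecutive intervals, open on the left and closed on the right, of lengths $\ell_1,\dots,\ell_N>0$, on which $u$ takes the values
\[
0<u_1<\dots<u_N=1,
\]
and that $Mu(x,0)>\eta$ for all $x$. (Prescribing the lengths amounts to prescribing the lower trace $\underline u$ of \cite{BF17}.) The {\bf clusters} at time $t$ are the sets on which $u(\cdot,t)$ takes a given value. Cluster labels are read modulo $N$, so that $\ell_{k+N}=\ell_k$ for all $k\in\Z$. Finally, $y^+=\max\{y,0\}$.

\section{Basic features of the firing times}\label{S-BASIC}
It is convenient to regard the initial levels as the outcome of past firings, at the times
\[
t_{i-N}:=u_i-1,\quad i=1,\dots,N.
\]
\begin{Lem}
Every finite step profile generates a unique global trajectory, along which the number of clusters cannot increase. Suppose that this number remains equal to $N$. Then the firings occur at times $0<t_1<t_2<\cdots$ that tend to infinity, and only cluster $k$ fires at $t_k$. For $k>-N$, the level of cluster $k$ at a positive time $t\in(t_k,t_{k+N}]$ is $(1-t+t_k)^+$. Moreover,
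\begin{equation}
(1-\mu+\mu\ell_k)(1-t_k+t_{k-N})^++\mu\sum_{j=1}^{N-1}\ell_{k-j}(1-t_k+t_{k-j})=\eta,\quad\forall k\geq1.
\label{REC}
\end{equation}
\label{FIRING}
\end{Lem}
{\sl Proof.} Until some cell fires, the levels are $(u_i-t)^+$. The repressor levels vary continuously, start above $\eta$, and would vanish at $t=1$. Hence there is a first firing time $t_1\in(0,1)$, at which the smallest of them equals $\eta$.

At a given time, $Mu$ is a strictly increasing function of the level of the cell. The cells that fire are therefore exactly those of lowest level. That level does not exceed the mean, so it is at most $\eta$. The other cells, which include cluster $N$, have levels in $(0,1)$ and repressor levels above $\eta$. The reset raises the mean and puts the fired cells on top, so afterwards all repressor levels exceed $\eta$. Up to relabelling, this is the initial situation again, and the construction can be repeated. Equal levels stay equal, so clusters never split. A cell needs a time at least $1-\eta$ between two firings, so the firings do not accumulate.

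If no clusters merge, each firing moves a single cluster from the bottom to the top. This gives the cyclic order and the expression of the levels. At time $t_k$, cluster $k-j$ has level $(1-t_k+t_{k-j})^+$ for $1\leq j\leq N$. When $j<N$ this level is not the lowest, hence it is positive. Equation \eqref{REC} is then the condition $Mu=\eta$ in cluster $k$. \hfill$\Box$

\medskip
The number of clusters is eventually constant in any trajectory. After restarting from a late firing and relabelling the cells, the assumption of the Lemma is thus always met.

\section{Asymptotic behavior of the trajectories}\label{S-ASYMP}
\subsection{The periodic schedule}
Let $a=\sum_{1\leq i<j\leq N}\ell_i\ell_j$ and
\[
(p,q)=\left\{\begin{array}{ll}
\left(\frac{1-\eta}{1-\mu a},\,0\right)&\text{if }\epsilon a\leq1,\\[5pt]
\left(1,\,1-\frac1{\epsilon a}\right)&\text{if }\epsilon a>1,
\end{array}\right.
\qquad\tau=p+q.
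\]
In both cases, we have
\begin{equation}
(1-\tau)^+=1-p\quad\text{and}\quad1-p+\mu a(p-q)=\eta.
\label{PQ}
\end{equation}
The {\bf periodic schedule} is the increasing sequence $\{s_k\}_{k\in\Z}$ defined by
\[
s_0=0\quad\text{and}\quad s_k-s_{k-1}=p\ell_{k-1}+q\ell_k.
\]
It satisfies $s_{k+N}=s_k+\tau$. Let $\uper$ be the step function equal to $1+s_{i-N}$ on the $i$th interval, $i=1,\dots,N$. All these objects depend only on $\eta$, $\epsilon$ and the lengths.

\begin{Pro}
{\rm (i)} For all parameters and all lengths, the sequence $\{s_k\}$ solves \eqref{REC}.

\noindent
{\rm (ii)} The function $\uper$ generates a $\tau$-periodic trajectory, in which cluster $k$ fires alone at time $s_k$, iff
\begin{equation}
q(1-\ell_{k+1})<\ell_k,\quad\forall k\in\{1,\dots,N\}.
\label{EXIST}
\end{equation}
\label{PERIODIC}
\end{Pro}
Only statement (i) enters the proof of convergence. Statement (ii) serves to interpret the limit.\footnote{For step profiles, the criterion in the arXiv version of \cite[Proposition 5.1]{BF17} consists of the inequalities \eqref{EXIST} with $k<N$. The remaining one, which says that $\uper>0$, does not follow from them: take lengths $(\frac25,\frac25,\frac15)$ and $\epsilon=5$, so that $q=\frac38$. Theorem \ref{MAIN} assumes neither criterion.}

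\medskip\noindent
{\sl Proof.} (i) Since the lengths add up to $1$, we have
\[
1-s_k+s_{k-j}=1-p+p\sum_{i=j+1}^N\ell_{k-i}-q\sum_{i=0}^{j-1}\ell_{k-i},\quad1\leq j\leq N-1.
\]
Multiply by $\ell_{k-j}$ and sum over $j$. Each of the two double sums runs once through the unordered pairs of distinct clusters, so each equals $a$. By \eqref{PQ}, the left side of \eqref{REC} is therefore
\[
(1-\mu+\mu\ell_k)(1-p)+\mu\big((1-\ell_k)(1-p)+a(p-q)\big)=1-p+\mu a(p-q)=\eta.
\]

\noindent
(ii) Assign to cluster $k$ the level $(1-t+s_k)^+$ on $(s_k,s_{k+N}]$. At time $s_k$, the lowest cluster not due to fire is cluster $k+1$, and
\begin{equation}
1-s_k+s_{k+1-N}=1-p+p\ell_k-q(1-\ell_{k+1}).
\label{NEXT}
\end{equation}
Condition \eqref{EXIST} says exactly that these numbers are all positive, which is necessary for the clusters to fire one at a time. Suppose that they are positive. Then $\uper>0$ and all repressor levels decrease strictly on $(s_{k-1},s_k]$. At time $s_k$, that of cluster $k$ equals $\eta$ by (i), while the others are larger. Hence \eqref{DYN} holds. \hfill$\Box$

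\subsection{Asymptotic periodicity of finite populations}
We can now state the result of \cite{BF17} in quantitative form.
\begin{Thm}
Let $\eta$ and $\epsilon$ be arbitrary, and let $u$ be a finite step profile whose trajectory keeps its $N$ clusters. Put
\[
\rho=1-\mu\ell_N<1\quad\text{and}\quad\delta=\max(u-\uper)-\min(u-\uper).
\]
{\rm (i)} For every $n\geq1$, we have
\[
\|u(\cdot,T_nu(1)+0)-\uper\|_\infty\leq\delta\rho^n.
\]
{\rm (ii)} There is a set of times $E$, of Lebesgue measure at most $N\delta/(1-\rho)$, such that for every $n\geq1$,
\[
\|u(\cdot,t+\tau+0)-u(\cdot,t)\|_\infty\leq\delta\rho^n,\quad\forall t>T_nu(1),\ t\notin E.
\]
\label{MAIN}
\end{Thm}
The uniform norm dominates the $L^1$-norm used in \cite[Theorem 5.3]{BF17}. Statement (i) gives the second limit of that theorem, and requires no existence condition. Statement (ii) gives the first limit, where $\tau$ is written $T_1\uper(1)$. That limit is stated in \cite{BF17} without an exceptional set, but the remark after the proof shows that one is needed.

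The Theorem also identifies $\uper$ as the only possible periodic profile with the given lengths. Indeed, if $u(\cdot,T_1u(1)+0)=u$, then no clusters merge and (i) forces $u=\uper$.

\medskip\noindent
{\sl Proof.} Consider the {\bf delays} $d_k=t_k-s_k$, for $k>-N$.

\smallskip\noindent
$\bullet$ {\sl Each delay is an average of the previous ones.} Fix $k\geq1$ and subtract equation \eqref{REC} for $\{s_k\}$ from the same equation for $\{t_k\}$. For any reals $y$ and $z$, there is $\theta\in[0,1]$ such that $y^+-z^+=\theta(y-z)$. Hence, for some $\theta\in[0,1]$,
\[
\theta(1-\mu+\mu\ell_k)(d_{k-N}-d_k)+\sum_{j=1}^{N-1}\mu\ell_{k-j}(d_{k-j}-d_k)=0.
\]
The coefficients are non-negative and their sum lies in $(0,1]$. After division by this sum, we find that
\begin{equation}
\begin{array}{c}
d_k\text{ is a convex combination of }d_{k-1},\dots,d_{k-N},\\
\text{in which }d_{k-j}\text{ has weight at least }\mu\ell_{k-j}\text{ for }1\leq j<N.
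\end{array}
\label{AVERAGE}
\end{equation}

\noindent
$\bullet$ {\sl The range of the delays shrinks.} For $n\geq0$, let $I_n$ be the smallest interval that contains $d_{(n-1)N+1},\dots,d_{nN}$. By \eqref{AVERAGE} and induction, it contains all later delays as well. When $nN<k<(n+1)N$, the term $d_{nN}$ has weight at least $\mu\ell_N=1-\rho$ in $d_k$, so $d_k$ belongs to the interval
\[
J=(1-\rho)d_{nN}+\rho I_n.
\]
This interval contains $d_{nN}$ too. It therefore contains $d_{(n+1)N}$, which is a convex combination of $d_{nN},\dots,d_{(n+1)N-1}$. Thus $I_{n+1}\subset J$ and $|I_{n+1}|\leq\rho|I_n|$. As $|I_0|=\delta$, we conclude that
\begin{equation}
|d_k-d_m|\leq\delta\rho^n,\quad\forall k,m>(n-1)N.
\label{RANGE}
\end{equation}

\noindent
$\bullet$ {\sl Statement (i).} We have $T_nu(1)=t_{nN}$. For $(n-1)N<k\leq nN$, the level of cluster $k$ just after this time is $1-t_{nN}+t_k$, and the value of $\uper$ on this cluster is $1-s_{nN}+s_k$. Their difference is $d_k-d_{nN}$, and \eqref{RANGE} applies.

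\smallskip\noindent
$\bullet$ {\sl Statement (ii).} For $k>-N$, let $E_k$ be the closed interval with endpoints $t_k$ and $t_{k+N}-\tau$, and let $E$ be the union of these intervals. Since $|E_k|=|d_{k+N}-d_k|$, the bound on the measure of $E$ follows from \eqref{RANGE}. Take $t>t_{nN}$ outside $E$. Each cluster has a label $k>(n-1)N$ such that $t_k<t<t_{k+N}$. Because $t\notin E_k\cup E_{k+N}$, we also have $t_{k+N}<t+\tau<t_{k+2N}$. The levels of this cluster at times $t$ and $t+\tau+0$ are then
\[
(1-t+t_k)^+\quad\text{and}\quad(1-t-\tau+t_{k+N})^+,
\]
which differ by at most $|d_{k+N}-d_k|\leq\delta\rho^n$. \hfill$\Box$

\medskip\noindent
{\sl Remark on the exceptional set.} Let $k$ be large, and let $t$ be any interior point of $E_k$, or its only point if $|E_k|=0$. Of the two times $t$ and $t+\tau+0$, one comes just before a reset of cluster $k$ and the other just after one. The two levels of this cluster then differ by at least $1-\eta-|E_k|$. Consequently,
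\[
\limsup_{t\to+\infty}\|u(\cdot,t+\tau+0)-u(\cdot,t)\|_1\geq(1-\eta)\max_i\ell_i
\]
in every trajectory covered by the Theorem, even a periodic one. The unrestricted limit is thus false, and (ii) omits only times at which it fails, apart from the endpoints of the $E_k$ and a bounded set.

\section{Concluding remarks}
The proof also shows when clustering must continue. By \eqref{RANGE}, the positive levels $1-t_k+t_{k+1-N}$ approach the numbers \eqref{NEXT}. Therefore, if $q(1-\ell_{k+1})>\ell_k$ for some $k$, two clusters merge in finite time in every trajectory with these lengths.

The same averaging is at work in infinite populations. Let $u$ and $v$ be as in \cite[Proposition 5.6]{BF17}: they are non-decreasing profiles with the same lower trace $\underline u$, no cell waits at level $0$, and no cell fires twice in the first cycle. Put $d=u-v$ and $D=T_1u-T_1v$. The equation for the first firing time in \cite[section 4]{BF17} gives
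\[
D(x)=(1-\mu)d(x)+\mu\int_0^{\underline u(x)}D(y)dy+\mu\int_{\underline u(x)}^1d(y)dy.
\]
This relation is linear, and adding the same constant to $d$ and $D$ preserves it. If $d\geq0$, the Neumann series shows that $D\geq(1-\mu)d$, and substituting back yields $D\geq\mu(1-\mu)\int_0^1d$. Applying this to $d-\inf d$ and to $\sup d-d$, we obtain
\[
\sup D-\inf D\leq\big(1-\mu(1-\mu)\big)(\sup d-\inf d).
\]
After one cycle the two profiles differ by $D-D(1)$. The return map therefore contracts the range of their difference for every $\mu\in(0,1)$, whereas the $L^1$ estimate in \cite{BF17} requires $\mu$ to lie below a constant $\mu_c\in(0.46,0.47)$.

\end{document}
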